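\documentclass[preprint,aps,prd,nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp constraints on holographic Lifshitz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pairs of Lifshitz or AdS fixed points are joined by domain walls of gravity coupled to a massive vector and a real scalar obeying the null energy condition. When the running dynamical exponent $z$ is monotonic, there is a $c$-theorem with a converse: a flow exists for some choice of potentials if and only if $L_{\rm UV}/L_{\rm IR}$ exceeds an explicit function of $z_{\rm UV}$ and $z_{\rm IR}$. Without monotonicity, every pair is joined in a model with polynomial potentials. This includes the flows with decreasing $z$ and increasing $L$ sought by Liu and Zhao, which we prove are absent from their cubic model. We also show that a single theory with a periodic scalar can contain flows in both directions between two Lifshitz points.
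\end{abstract}

\maketitle

\section{Introduction}

Holography relates the irreversibility of renormalization group flow to energy conditions in the bulk. Consider a domain wall
\begin{equation}
ds_{d+1}^2=-e^{2A(r)}dt^2+e^{2B(r)}d\vec x_{d-1}^{\,2}+dr^2,
\label{metric}
\end{equation}
with the UV at $r\to\infty$. In the Lorentz invariant case $A=B$, the null energy condition reads $B''\le0$. The effective AdS radius $1/B'$ then decreases towards the IR, which is the holographic $c$-theorem \cite{GPPZ,FGPW}.

A Lifshitz fixed point has instead $A=zr/L$ and $B=r/L$, and can be supported by a massive vector \cite{KLM,Taylor}. Flows between such points were constructed in \cite{KLM,BGR}. Liu and Zhao \cite{LZ} introduced the running quantities
\begin{equation}
L(r)=1/B',\qquad z(r)=A'/B',
\end{equation}
and observed that the null energy condition does not fix the sign of $L'$ or $z'$. Coupling the vector to a scalar with cubic potentials, they found numerical flows in three of the four directions in the $(L,z)$ plane. They found none in which $z$ decreases and $L$ increases towards the IR, and asked whether there is a reason for this. We will call it the missing direction.

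Later work has followed two lines. One is to write down interpolating metrics that obey the energy conditions \cite{KKSST}. In particular, Foster and Liu \cite{FL} showed that the null energy condition allows essentially arbitrary endpoints, in either order. They did not construct matter that supports these flows, and noted that it is unclear whether it exists. The other line is to look for monotonic quantities. These have been obtained from entanglement entropy \cite{CD}, superpotentials \cite{CLRT} and timelike entanglement \cite{Gia}, under various further conditions. The running speed of light and a related $a$-function are monotonic more generally \cite{HK,CLRT,BPW}, but they scale as powers at a Lifshitz point. For Schr\"odinger backgrounds, by contrast, $L$ itself is monotonic \cite{LZh}. To our knowledge, the set of endpoints allowed by the field equations has not been determined.

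Here we determine this set for the action of \cite{LZ}, in every dimension $d\ge2$. For flows with monotonic $z(r)$ the answer is
\begin{equation}
L_{\rm UV}/L_{\rm IR}>\Lambda(z_{\rm IR},z_{\rm UV}),
\end{equation}
where $\Lambda$ is given in (\ref{Lambda}). This condition is both necessary and sufficient, and it reduces to the relativistic $c$-theorem at $z=1$. For general flows there is no condition at all, even if the potentials are required to be polynomials. Moreover, a flow and its reverse can occur in the same theory. All of these results are analytic.

In section~\ref{sec:model} we solve the flow equations by quadratures and explain why the cubic model lacks the missing direction. Section~\ref{sec:mono} contains the $c$-theorem and its converse. Flows between arbitrary fixed points, including reversible ones, are constructed in section~\ref{sec:any}. We comment on the scope of the results in section~\ref{sec:disc}.

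\section{Lifshitz flows in the vector-scalar model}
\label{sec:model}

We work with the action
\begin{equation}
S=\frac1{2\kappa^2}\int d^{d+1}x\sqrt{-g}\left(R-\tfrac12(\partial\phi)^2-\tfrac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}-V(\phi)-W(\phi)\mathcal A_\mu\mathcal A^\mu\right),
\label{action}
\end{equation}
where $\mathcal F=d\mathcal A$. The potentials are smooth, and we always assume $W\ge0$, which ensures the null energy condition. Set $n=d-1$, take $\phi=\phi(r)$ and $\mathcal A=\mathcal A_t(r)dt$, and define
\begin{equation}
H=e^{-A}\mathcal A_t,\qquad F=e^{-A}\mathcal A_t',\qquad u=A'-B',\qquad K=A'+nB'.
\end{equation}
The field equations \cite{LZ} can be arranged as
\begin{align}
2n(uB'-B'')&=\phi'^2+2WH^2,\label{e1}\\
2(u'+Ku)&=F^2+2WH^2,\label{e2}\\
F'+nB'F&=2WH,\qquad H'=F-A'H,\label{proca}\\
\phi''+K\phi'&=V_\phi-H^2W_\phi,\label{scalar}\\
\tfrac12F^2+2nuB'+n(n+1)B'^2&=\tfrac12\phi'^2-V+WH^2.\label{con}
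\end{align}
Differentiating the constraint (\ref{con}) and using (\ref{e2}) and (\ref{proca}) gives
\begin{equation}
K\left[2n(B''-uB')+\phi'^2+2WH^2\right]=\phi'\left[\phi''+K\phi'-V_\phi+H^2W_\phi\right].
\label{bianchi}
\end{equation}
Thus (\ref{e1}) implies (\ref{scalar}) where $\phi'\ne0$, and the converse holds where $K\ne0$.

Fixed points have constant $\phi$ and $H$, with
\begin{equation}
H^2=\frac{2(z-1)}z,\qquad V=-\frac{z^2+(n-1)z+n^2}{L^2},\qquad V_\phi=H^2W_\phi .
\label{fp}
\end{equation}
Lifshitz points ($z>1$) also require $W=nz/2L^2$, while $W$ is unconstrained at AdS points ($z=1$). By a flow we mean a smooth solution on the whole $r$ axis, not itself a fixed point, for which $(A',B',H,F,\phi,\phi')$ tends to fixed point values at both ends. Subscripts $1$ and $2$ will refer to the IR and UV ends, respectively.

\subsection{Solution by quadratures}

Equations (\ref{e1}) and (\ref{e2}) give $(e^{B-A}B')'\le0$ and $(e^{A+nB}u)'\ge0$. Comparing the first with its UV behavior and the second with its IR limit, we see that $B'>0$ and $u\ge0$ on any flow. Next, (\ref{e2}) and (\ref{proca}) imply that $e^{A+nB}(2u-HF)$ is constant. This is the scaling Noether charge of \cite{GN,BBP}. It tends to zero in the IR, so
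\begin{equation}
2u=HF.
\label{Q}
\end{equation}

It follows that $e^{2A}H^2$ is non-decreasing. If $H$ vanishes somewhere, it vanishes at all smaller $r$, and hence everywhere by (\ref{proca}). Apart from these relativistic flows, we may therefore take $H>0$. Then $e^{nB}F$ is non-negative and non-decreasing. It cannot vanish, since $e^AH$ would then be a positive constant throughout the IR. Hence $F>0$ as well.

We now use $\rho=B$ as the radial coordinate, denote $d/d\rho$ by a dot, and define
\begin{equation}
E=LF,\qquad N=z+n-1,\qquad P=\tfrac12E^2+nHE+n(n+1).
\end{equation}
Equation (\ref{Q}) and the second equation in (\ref{proca}) become
\begin{equation}
z=1+\tfrac12HE,\qquad \dot H=\beta(H,E)\equiv E-zH=(1-\tfrac12H^2)E-H.
\label{H}
\end{equation}
Eliminating $W$ between (\ref{e1}) and (\ref{proca}) gives $2nB''+HF'=-\phi'^2$. This equation, the first equation in (\ref{proca}) and the constraint then read
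\begin{align}
2N\dot L/L&=\dot\phi^2+H\dot E,\label{L}\\
2NHL^2W&=n(\dot E+NE)-\tfrac12E\dot\phi^2,\label{W}\\
L^2V&=\tfrac12\dot\phi^2+L^2WH^2-P.\label{V}
\end{align}
Note that (\ref{H}) can be written as $dH^2/dA=2[2(z-1)/z-H^2]$. Since $H$ is bounded, this integrates to
\begin{equation}
H^2(A)=\int_0^\infty2e^{-2t}\left[\frac{2(z-1)}{z}\right]_{A-t}dt .
\label{avg}
\end{equation}
In particular $H<\sqrt2$. Fixed points lie on the curve $\beta=0$, which is the graph of the increasing function $E_0(H)=H/(1-H^2/2)$.

These steps can be reversed, in the spirit of the relativistic construction of \cite{DFGK}. Choose functions $H(\rho)\in(0,\sqrt2)$ and $\phi(\rho)$ with $\dot\phi>0$, such that the $E$ defined by (\ref{H}) is positive. Define $L$, $W$ and $V$ by (\ref{L})--(\ref{V}), and set $dr=L\,d\rho$ and $dA=z\,d\rho$. Since $\phi$ is monotonic, $V$ and $W$ are functions of $\phi$. Equations (\ref{e1}), (\ref{e2}), (\ref{proca}) and (\ref{con}) hold by construction, and (\ref{scalar}) follows from (\ref{bianchi}). We have $W>0$ precisely when
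\begin{equation}
\dot\phi^2<2n\left(N+\dot E/E\right).
\label{adm}
\end{equation}
Smoothness of the potentials at the two ends has to be checked separately. Using $2N=2n+HE$, the integral of (\ref{L}) is
\begin{equation}
\ln\frac{L_2}{L_1}=\ln\frac{N_2}{N_1}+\int\frac{\dot\phi^2}{2N}\,d\rho-\int f\,dH,\qquad f(H,E)=\frac{E}{2n+HE}.
\label{sum}
\end{equation}
The key property of $f$ is that it increases strictly with $E$.

It is always easy to raise the ratio $L_2/L_1$. Suppose that the supremum of the left side of (\ref{adm}) is less than the infimum of the right side. We may then add to $\dot\phi$ a non-negative bump of small height and compact support. As the bump is turned on and lengthened, the scalar term in (\ref{sum}) grows continuously and without bound. Outside its support, $\phi$ is only shifted and $L$, $V$ and $W$ are only rescaled, so smoothness at the ends is unaffected. Every larger ratio is therefore realized with the same $H(\rho)$, and hence the same $z(\rho)$.

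\subsection{The missing direction}

The missing direction is $z_2>z_1$ with $L_2<L_1$. Since $E=\sqrt{2z(z-1)}$ at a fixed point, such a flow has $\dot E>0$ somewhere. There $\dot L>0$ by (\ref{L}), so $L(r)$ cannot be monotonic, whatever the potentials.

In the examples of \cite{LZ}, $V$ and $W$ are cubics with the same two critical points. Suppose this model had a flow between Lifshitz points in the missing direction. The fixed point conditions give $V_2<V_1$ and $W_2>W_1$. The two cubics have proportional derivatives, so $V_\phi=-\alpha W_\phi$ with $\alpha>0$, and
\begin{equation}
\phi''+K\phi'=-(\alpha+H^2)W_\phi .
\end{equation}
Both endpoints must be critical points of $W$. Since $W_1<W_2$, the IR one is the local minimum. Thus $\varphi=\phi-\phi_1$ obeys $\varphi''+K\varphi'+M(r)\varphi=0$, where $K$ and $M$ have positive limits as $r\to-\infty$.

The limiting equation is a damped oscillator, and a strict quadratic Lyapunov function for it remains one at large negative $r$. Every non-zero solution therefore grows as $r\to-\infty$. This forces $\phi\equiv\phi_1$, contradicting $W_2>W_1$. Hence \emph{the cubic model has no Lifshitz to Lifshitz flow in the missing direction, for any values of its parameters.}

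\section{Constraints on flows with monotonic $z$}
\label{sec:mono}

Now let $z(r)$ be monotonic, in either direction, and let the potentials be arbitrary. By (\ref{avg}), $H$ is monotonic in the same direction. Define
\begin{equation}
c(r)=\frac{LH^s}{N},\qquad s=\frac{z_2-1}{z_2+n-1},
\end{equation}
with $H^0\equiv1$. (A fixed reference exponent is also used in \cite{Gia}, for a different function.) Then (\ref{L}) gives
\begin{equation}
\frac{d\ln c}{d\rho}=\frac{\dot\phi^2}{2N}+\left(s-\frac{z-1}{z+n-1}\right)\frac{\dot H}{H}\ge0,
\label{cfun}
\end{equation}
because the bracket and $\dot H$ have the same sign. Thus $c$ decreases towards the IR and is constant on any fixed point geometry.

If $z_1=z_2$, then $z$ and $H$ are constant and $2N\dot L/L=\dot\phi^2$. This gives $L_2>L_1$, so we set $\Lambda(z,z)=1$. For $z_1\ne z_2$, the inequality $c_2\ge c_1$ can in general be improved, as we have not yet used (\ref{W}).

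\subsection{The optimal bound}

Let $z_1\ne z_2$. By (\ref{avg}), $\dot H$ can vanish only on an initial half-line where $z=z_1$. The rest of the flow traces a graph $E(H)$ over the interval between $H_1$ and $H_2$, on which $\beta$ has the sign of $z_2-z_1$. Monotonicity of $z$ and the condition $W\ge0$ require, respectively,
\begin{equation}
E+H\frac{dE}{dH}\ge0,\qquad NE+\beta\frac{dE}{dH}\ge0.
\label{two}
\end{equation}

The first inequality is saturated on the hyperbolas of constant $z$. The second is saturated by solutions with $W=\dot\phi=0$, which are pieces of planar Reissner-Nordstr\"om-AdS geometries. We call the corresponding curves RN arcs. On them $V$ is constant, so $L^2\propto P$ by (\ref{V}). They are level curves of
\begin{equation}
J(H,E)=\frac{2n}{n-1}\ln\left(1+(n-1)\frac HE\right)+\ln\frac{E^2}{P},
\end{equation}
where the first term means $2H/E$ if $n=1$. Indeed, direct differentiation gives
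\begin{equation}
dJ=\frac{2n(n+1)}{EP\,[E+(n-1)H]}\left(NE\,dH+\beta\,dE\right).
\label{dJ}
\end{equation}
So (\ref{two}) says that both $z$ and $J$ are non-decreasing functions of $H$ along the graph. To minimize (\ref{sum}), we look for the extremal graph $\bar E(H)$ allowed by these conditions.

First take $z_1<z_2$, so that $\beta>0$. The two conditions combine into
\begin{equation}
\frac{dE}{dH}\ge g(H,E)\equiv-\frac{E}{\max\{H,\beta/N\}},
\end{equation}
where $g$ is locally Lipschitz for $H\ge0$ and $E>0$. Let $\bar E$ solve the corresponding equality with $\bar E(H_2)=E_2$. The comparison theorem gives $E\le\bar E$.

As $H$ decreases from $H_2$, the curve $\bar E$ follows the hyperbola $z=z_2$ as long as $\beta/N\le H$, or equivalently $E/H\le z+N$. This holds down to
\begin{equation}
H_*=\sqrt{\frac{2(z_2-1)}{2z_2+n-1}}.
\end{equation}
Below $H_*$ the ratio $E/H$ keeps growing while $z$ does not, so $\bar E$ is an RN arc from there on. It extends to $H=0$, since $E=\beta+zH$ implies $|g|\le z+N\le2z_2+n-1$.

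Now take $z_1>z_2$, so that $\beta<0$ and $J$ decreases with $E$. For each $H\in(0,H_1)$ there is a unique $E_{\rm RN}(H)<E_0(H)$ with $J=J_1$. This is because $J\to\infty$ as $E\to0$, while $J(H,E_0(H))<J_1$ by (\ref{dJ}). This arc runs from the IR point to the origin, with $E$ and $z$ strictly decreasing. The conditions $J\le J_1$ and $z\ge z_2$ give
\begin{equation}
E\ge\bar E(H)\equiv\max\left\{E_{\rm RN}(H),\,2(z_2-1)/H\right\}.
\end{equation}

In both cases, (\ref{sum}) and the monotonicity of $f$ imply
\begin{equation}
\ln\frac{L_2}{L_1}>\ln\Lambda\equiv\ln\frac{N_2}{N_1}-\int_{H_1}^{H_2}f(H,\bar E)\,dH .
\label{bound}
\end{equation}
The inequality is strict because no flow follows $\bar E$ exactly. In the first case $\bar E(H_1)\ge E_2>E_1$. In the second, following the arc would require $\dot E=-NE$ all the way to the IR point, where $\dot E$ must vanish.

The extremal graph consists of an RN arc from a point $a$ to a point $b$, followed by a piece of the hyperbola $z=z_2$. On the arc, $-\int f\,dH$ is the change in $\ln(\sqrt P/N)$. On the hyperbola, $f=s/H$. We conclude that
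\begin{equation}
\Lambda(z_1,z_2)=\frac{N_a}{N_1}\left(\frac{P_b}{P_a}\right)^{1/2}\left(\frac{H_b}{H_2}\right)^{s}.
\label{Lambda}
\end{equation}
Here $a$ and $b$ lie on the same side of the curve $\beta=0$ as the flow (or on it), and are fixed by
\begin{equation}
H_a=H_1,\qquad z_b=z_2,\qquad J_a=J_b,\qquad
\begin{cases}H_b=\max\{H_1,H_*\}&\text{if }z_1<z_2,\\ E_a=E_1&\text{if }z_1>z_2.\end{cases}
\end{equation}

\subsection{Attaining the allowed values}

We now show that every ratio above $\Lambda$ occurs. For $z_1=z_2$, take $H$ constant and $\phi=\epsilon\theta$ with $\dot\theta=\sin\theta$. (If $z=1$, then $H=0$ and $W$ is arbitrary.) The potentials are smooth on $0\le\theta\le\pi$, and $L_2/L_1\to1$ as $\epsilon\to0$. Larger ratios follow by adding a bump to $\dot\phi$.

For $z_1\ne z_2$ we approximate $\bar E$ by a smooth graph with the following properties. It joins the two fixed points, $\beta$ has the required sign inside and simple zeros at the ends, and both inequalities (\ref{two}) are strict inside. In addition, $N+(\beta/E)\,dE/dH$ is positive on the closed interval.

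If $z_1<z_2$, take
\begin{equation}
E=\min\{E_1+k(H-H_1),\,\bar E_\delta(H)\},
\end{equation}
where $\bar E_\delta$ solves $dE/dH=g+\delta$ with $\bar E_\delta(H_2)=E_2$. For large $k$, the line lies above $E_0$ and satisfies (\ref{two}) because its slope is positive. For small $\delta>0$, the curve $\bar E_\delta$ has negative slope, so it also lies above $E_0$, and it satisfies (\ref{two}) strictly. The graph tends to $\bar E$ as $k\to\infty$ and $\delta\to0$.

If $z_1>z_2$, leave the IR point towards smaller $E$ along
\begin{equation}
\frac{dH}{dE}=-\frac{\beta}{NE}+\delta .
\end{equation}
For small $\delta>0$ this curve stays below $E_0$, since its slope at $\beta=0$ is $1/\delta$. It also satisfies $0<dE/dH<NE/|\beta|$. Follow it until it meets the curve
\begin{equation}
E=2(z_2-1)/H+\eta(H-H_2),
\end{equation}
with $\eta>0$ small, and follow that curve to the UV point. On this last piece $d(HE)/dH>0$. If $z_2>1$, its slope is negative, so the second inequality holds. If $z_2=1$, then $N+(\beta/E)\,dE/dH=n-1+\eta>0$.

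The two curves do meet when $\delta$ is small. For $z_2>1$ this is because the RN arc crosses the hyperbola. For $z_2=1$ it is because constancy of $J$ forces $E/H\to0$ as the arc approaches the origin. The graph tends to $\bar E$ as $\delta\to0$ and then $\eta\to0$.

In either case the graph is piecewise $C^1$ and is smooth near its ends. The conditions (\ref{two}) are strict and linear in the slope, so they survive mollification in the interior. Now put
\begin{equation}
H=H_1+(H_2-H_1)\sin^2\theta,\qquad\phi=\epsilon\theta,\qquad0\le\theta\le\pi/2 .
\end{equation}
Then $\dot\theta=\beta/(dH/d\theta)$ is smooth, positive inside, and has simple zeros at the ends. So $\rho$ covers the whole real line.

Both $d\ln L/d\theta$ and $E/H$ are smooth on the closed interval, including at an AdS end, where $E$ is linear in $H$. By (\ref{W}) and (\ref{V}), $W$ and $V$ are therefore smooth functions of $\phi$ up to and including the endpoints. For small $\epsilon$, condition (\ref{adm}) holds uniformly and the scalar term in (\ref{sum}) is $O(\epsilon^2)$. Thus $L_2/L_1$ comes arbitrarily close to $\Lambda$, and a bump in $\dot\phi$ gives all larger values. This proves our first main result.

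\emph{Let $d\ge2$ and $z_1,z_2\ge1$. There exist smooth potentials $V$ and $W\ge0$ admitting a flow with monotonic $z(r)$ from $(L_2,z_2)$ in the UV to $(L_1,z_1)$ in the IR if and only if $L_2/L_1>\Lambda(z_1,z_2)$.}

\subsection{Examples}

For a flow from AdS to Lifshitz we have $s=0$, the point $b$ is the origin, and $P_a=(z_1+n)(z_1+n-1)$. The optimal bound is then
\begin{equation}
\frac{L_{\rm UV}^2}{L_{\rm IR}^2}>\frac{d(d-1)}{(z_{\rm IR}+d-1)(z_{\rm IR}+d-2)}.
\label{adslif}
\end{equation}

Next take $d=3$, $z_1=1$ and $z_2=2$. Here $H_2=1$, $s=1/3$, $H_b^2=2/5$, $E_b^2=10$ and $P_b=15$, so that $e^{J_b}=864/625$. At $H_a=0$ this gives $P_a=3750/193$, and hence
\begin{equation}
\Lambda(1,2)=(193/250)^{1/2}(2/5)^{1/6}\approx0.754 .
\end{equation}
Since (\ref{bound}) is continuous in $z_1$, we also have $\Lambda(z_1,2)<1$ for $z_1$ slightly above one. So Lifshitz to Lifshitz flows in the missing direction exist, even with monotonic $z$.

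The window for such flows is narrow, however. For $1<z_1<z_2$, the bounds $1-1/x<\ln x<x-1$ give
\begin{equation}
\ln\frac{N_2}{N_1}>\frac{z_2-z_1}{N_2},\qquad s\ln\frac{H_2}{H_1}<\frac{z_2-z_1}{2(z_1-1)N_2}.
\end{equation}
Together with $c_2\ge c_1$, these show that the missing direction with monotonic $z$ requires $z_{\rm IR}<3/2$ in every dimension.

\section{Flows between arbitrary fixed points}
\label{sec:any}

We now allow $z$ to oscillate. The last term in (\ref{sum}) can then accumulate, and we will use it to reach any ratio $L_2/L_1$.

It is useful to regard (\ref{proca}) and (\ref{scalar}) as a four-dimensional dynamical system for $(H,F,\phi,\phi')$. Here $u=HF/2$, and $B'$ is the positive root of (\ref{con}), which is smooth where $K>0$. Equation (\ref{e2}) is then automatic, and (\ref{e1}) follows from (\ref{bianchi}).

We need two standard facts about hyperbolic equilibria $X_0$ of smooth vector fields \cite{CL,PM}. First, if the eigenvalues are real and simple, then for each eigenvalue $\lambda$ with eigenvector $v$ there are solutions $X=X_0\pm e^{\lambda\rho}(v+o(1))$ as $\lambda\rho\to-\infty$. Second, under $C^1$-small changes of the vector field, the equilibrium and its local unstable manifold vary continuously, and a sink keeps a fixed neighborhood in its basin.

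\subsection{Lifshitz and AdS endpoints}

Near a Lifshitz point with values $V_0$, $W_0$ and $H_0$, let $\varphi$ be the displacement of the scalar and take
\begin{equation}
W=W_0(1+w\varphi),\qquad V=V_0+H_0^2W_0w\varphi+\frac{\sigma\varphi^2}{2L^2}.
\label{local}
\end{equation}
The linearized constraint is $\delta L/L=H_0\delta E/2N$. Equations (\ref{H}) and (\ref{W}) then give
\begin{equation}
\delta\dot H=\frac{\delta E}z-(2z-1)\delta H,\qquad
\delta\dot E=(z-n-1)\delta E+Nz\,(\delta H+H_0w\varphi).
\end{equation}
Write $\mathcal D=\partial_\rho^2+(z+n)\partial_\rho$ and $\mu_0=2(z-1)(z-n)$. Eliminating $\delta E$ and linearizing (\ref{scalar}), we find
\begin{equation}
\mathcal D\,\delta H=\mu_0\,\delta H+NH_0w\,\varphi,\qquad
\mathcal D\varphi=\sigma\varphi-nzH_0w\,\delta H .
\end{equation}
The modes $e^{\lambda\rho}$ therefore satisfy
\begin{equation}
(\mu-\mu_0)(\mu-\sigma)+2n(z-1)Nw^2=0,\qquad\mu=\lambda(\lambda+z+n).
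\end{equation}
Any two distinct numbers $\mu_\pm$ on the same side of $\mu_0$ arise as the roots, on choosing
\begin{equation}
\sigma=\mu_++\mu_--\mu_0,\qquad 2n(z-1)Nw^2=(\mu_+-\mu_0)(\mu_--\mu_0).
\end{equation}
Since $w\ne0$, every mode involves the scalar.

We take $\mu_\pm$ small and non-zero. The four exponents are then real and simple. Two are small, with the signs of $\mu_\pm$, and two are close to $-(z+n)$. For every $z>1$ we can make both $\mu_\pm$ positive, which we do at the IR end. We can also make both negative, which we do at the UV end, so that it is a sink as $\rho\to\infty$. If $z\ne n$, then $\mu_0\neq0$ and we can alternatively take $\mu_-<0<\mu_+$.

For each small exponent there is an exact solution of (\ref{local}) that is asymptotic to that mode and has $\dot\phi>0$ near the fixed point. We call it a tail. Along it, $\dot H$, $\ddot H$ and $\dot\phi$ tend to zero.

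At an AdS point we prescribe the tail directly:
\begin{equation}
H=e^{\lambda\rho},\qquad\varphi={\rm sgn}(\lambda)\,H.
\end{equation}
Here $\lambda$ is small, positive in the IR and negative in the UV. Then $E=(1+\lambda)E_0(H)$, and (\ref{L})--(\ref{V}) give potentials that are even and analytic near $\varphi=0$, with $2L^2W=(1+\lambda)(n+\lambda)$ there. The vector and the scalar both have exponents $\lambda$ and $-d-\lambda$. Again the IR point is hyperbolic and the UV point is a sink.

\subsection{Interpolating solutions}

Fix $H_{\max}<\sqrt2$ larger than $H_1$ and $H_2$, and write $h=\ln H$. Call a profile slow if $H\le H_{\max}$ and $|\dot h|,|\ddot h|\le\delta$. From (\ref{H}),
\begin{equation}
E=(1+\dot h)E_0(H),\qquad\frac{\dot E}{E}=\frac{2+H^2}{2-H^2}\,\dot h+\frac{\ddot h}{1+\dot h}.
\end{equation}
We choose $\delta$ so small that every slow profile has $E>0$ and $|\dot E/E|\le1/2$. Then (\ref{adm}) holds whenever $0<\dot\phi<1$. Lifshitz tails are slow sufficiently close to their fixed points, and so are AdS tails with $|\lambda|<\delta$.

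Now join the IR tail slowly to the periodic profile
\begin{equation}
h=h_0+\tfrac12\delta\sin\rho,\qquad h_0+\delta<\ln H_{\max}.
\end{equation}
Follow this profile for $k$ periods, and then join it slowly to the UV tail. The two junctions can be taken independent of $k$. Each period contributes
\begin{equation}
\oint f\,dH=\oint\left[f(H,E)-f(H,E_0(H))\right]\dot H\,d\rho>0
\end{equation}
to the last integral in (\ref{sum}). The subtracted term is a total derivative, and the sign follows because both factors have the sign of $E-E_0(H)$.

Between the tails, choose $\dot\phi>0$ smoothly, with $\dot\phi\le1/2$, and so small that the scalar term in (\ref{sum}) is bounded independently of $k$. Then $L_2/L_1\to0$ as $k\to\infty$. Taking $k$ large and adding a bump to $\dot\phi$, we obtain any prescribed ratio. The integration constant in (\ref{L}) then sets $L_1$.

Far along either tail, $L$ obeys the same first order equation as in the local solution and has the same limit. The reconstructed potentials therefore coincide with the local ones near both ends. We have obtained smooth $V$ and $W>0$ with a flow between the prescribed fixed points.

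\subsection{Polynomial potentials}

This flow is not finely tuned. It lies in the unstable manifold of a hyperbolic point and in the basin of a sink. A $C^2$-small change of $V$ and $W$, on a slightly larger interval of $\phi$, is a $C^1$-small change of the vector field near the orbit. The new local unstable manifold contains a point close to the old orbit. Its trajectory stays close for any given finite time, and so enters the basin of the sink. The flow therefore persists.

By the Weierstrass theorem, followed by a small Hermite interpolation correction, a smooth function on a closed interval can be approximated in $C^2$ by polynomials with the same value and first two derivatives at two given points. Apply this at $\phi_1$ and $\phi_2$ to $V$ and to $\sqrt{W-\varepsilon}$, where $0<\varepsilon<\min W$. If $q$ approximates the latter, replace $W$ by $q^2+\varepsilon$. The fixed points and their exponents are unchanged. This proves our second main result.

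\emph{Let $d\ge2$. For any $L_1,L_2>0$ and $z_1,z_2\ge1$, there are polynomials $V$ and $W$, with $W>0$ on the whole real line, that admit a flow from $(L_2,z_2)$ in the UV to $(L_1,z_1)$ in the IR. The exponents at both ends are real, and the flow persists under $C^2$-small changes of the potentials.}

In particular, the whole of the missing direction is realized. So are flows between AdS vacua with arbitrarily large $L_{\rm IR}/L_{\rm UV}$. Any function of $(L,z)$ that never increases from UV to IR in this class of models must be a constant.

\subsection{Reversible flows}

This still leaves room for a $c$-function that depends on further data of the theory, since a flow and its reverse have so far been realized in different models. We now place them in the same model.

Take Lifshitz points $X_1,\dots,X_m$ with $z_i\ne n$, and set $X_{m+1}=X_1$. Give each one local potentials (\ref{local}) with $\mu_-<0<\mu_+$. Each point then has an IR tail at $\varphi>0$ and a UV tail at $\varphi<0$, both solving the same local theory.

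The interpolation above used only the tails, so it gives a flow with IR end $X_i$ and UV end $X_{i+1}$ for each $i$. Place the $m$ intervals of $\phi$ end to end and close them into a circle. At each junction the potentials on both sides equal the same polynomials (\ref{local}), so $V$ and $W$ are smooth on the circle. This is our third main result.

\emph{For any finite list of Lifshitz points with $z_i\ne d-1$, there is a single theory (\ref{action}), with a periodic scalar and $W>0$, in which they are joined in a closed cycle of flows.}

Each of these flows leaves its UV point along the slowly decaying mode with small $\lambda<0$. It is thus driven by the source of a relevant operator, of dimension $z+n+\lambda$. For $m=2$, each of two fixed points flows to the other. For $m=1$, a fixed point flows to itself. No real quantity attached to the fixed points of such a theory, however it is defined, can strictly decrease along all of its flows.

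\section{Discussion}
\label{sec:disc}

The question raised in \cite{LZ} has a twofold answer. The missing direction is forbidden by the cubic ansatz, but not by the action (\ref{action}). More generally, the obstruction to raising $L$ towards the IR is tied to the behavior of $z$. When $z$ is monotonic, the ratio of radii obeys the optimal bound (\ref{Lambda}). Each closed oscillation in the $(H,E)$ plane, on the other hand, contributes a term of definite sign to (\ref{sum}), and enough of them remove the bound.

The bound relies on the vector equation as well as on the null energy condition. The isotropic interpolating metrics of \cite{FL} have $A'$ and $B'$ linear in a single monotonic function, so their $z(r)$ is monotonic. Those with $L_{\rm UV}/L_{\rm IR}\le\Lambda$ therefore cannot solve (\ref{action}) for any potentials, even when they obey the null energy condition.

Our derivation of the bound did not use the scalar equation. It holds for any number of scalars with a positive definite kinetic matrix. In particular, (\ref{adslif}) applies to Lifshitz ground states of Abelian Higgs models such as those of \cite{GN}, whenever $z(r)$ is monotonic. We have not considered a scalar-dependent kinetic term for the vector.

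The closest earlier analogs of our cycles are boomerang flows \cite{CLS,DGRS}, which break translations and return to the same AdS vacuum. The cycles found here preserve translations and rotations, and pass through distinct fixed points with prescribed $L$ and $z$.

Finally, our existence results concern classical static solutions of bottom-up models. We have not bounded the degree of the polynomials, and the construction of cycles excludes $z=d-1$. Real exponents at the endpoints do not establish stability against time-dependent or inhomogeneous perturbations, and the usual tidal singularity of a Lifshitz horizon is still present. It would be interesting to know whether dynamical stability, or an embedding in string theory, restores a bound when $z$ is not monotonic.

\end{document}
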